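\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Backward uniqueness of entropy solutions]
{Backward uniqueness of entropy solutions for L\'evy mixed hyperbolic-parabolic equations}
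\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a heavy-tailed L\'evy operator prevents entropy solutions of
mixed hyperbolic-parabolic equations from forgetting their initial data,
even when they contain shocks. If the L\'evy measure has a stable tail of
irrational order, then two solutions with exponentially decaying data that
agree at one time are identical. For an isotropic tail, the asymptotic
behavior in one cone at one time determines the whole past, including the
values in a ball where no equation is imposed. This last statement fails for
every rational order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask whether the present state of an entropy solution determines its past,
for quasilinear equations that combine convection, degenerate diffusion, and jumps:
\begin{equation}\label{eq}
	\pt u+\Div f(u)=\Div(a(u)\nabla u)+\Levy[u],
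	\qquad (t,x)\in Q_T:=(0,T)\times\R^d .
\end{equation}
Here $d\ge1$, and the initial datum $u_0$ belongs to $(L^1\cap L^\infty)(\R^d)$.
The nonlinearities satisfy
\begin{equation}\label{lip}
	f\in W^{1,\infty}_{\rm loc}(\R;\R^d),\qquad a=\sigma\sigma^{\rm tr},\qquad
	\sigma\in W^{1,\infty}_{\rm loc}(\R;\R^{d\times d}),
\end{equation}
and
\begin{equation}\label{smooth}
	\text{$f$ and $a$ are $C^\infty$ in some neighborhood of $u=0$.}
\end{equation}
The flux need not be convex, and the matrix $a$ may degenerate in any way.

The nonlocal operator is
\begin{equation}\label{levy}
	\Levy[u](x)=\int\bigl(u(x+z)-u(x)-z\cdot\nabla u(x)\mathbf 1_{|z|\le1}\bigr)\,\mu(dz),
\end{equation}
where $\mu\ge0$ is a symmetric measure on $\R^d\setminus\{0\}$ with
$\int\min(1,|z|^2)\,\mu(dz)<\infty$. The small jumps are otherwise arbitrary.
We assume that the large jumps have a stable tail of order $\alpha\in(0,2)$:
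\begin{equation}\label{tail}
	\int_{|z|>1}e^{\beta|z|}\,
	\Bigl|\mu(dz)-\Theta\Bigl(\frac z{|z|}\Bigr)\frac{dz}{|z|^{d+\alpha}}\Bigr|<\infty
\end{equation}
for some $\beta>0$ and some even function $\Theta\in C^\infty(S^{d-1})$ with
$\Theta\ge0$, $\Theta\not\equiv0$. The main example is
$\Levy=-(-\Delta)^{\alpha/2}$. Another is
$\mu(dz)=\varepsilon|z|^{-d-\alpha}\mathbf 1_{|z|>1}\,dz$, for which $\Levy$ is
a bounded operator of arbitrarily small norm and has no smoothing effect.

The forward problem is well understood. Kru\v{z}kov's theory \cite{Kr} was
carried over to degenerate diffusion by Carrillo \cite{Ca} and by Chen and
Perthame \cite{CP}, see also \cite{BK}, and to fractional conservation laws by
Alibaud \cite{Al}. Karlsen and Ulusoy \cite{KU} proved $L^1$ contraction and
continuous dependence for \eqref{eq}. Nonlinear jump terms are treated in
\cite{ACJ,CJ}. Entropy solutions cannot be avoided, since already for the
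fractal Burgers equation with $\alpha<1$ smooth data produce shocks \cite{ADV,KNS}.

In the backward direction, the two classical parts of \eqref{eq} behave in
opposite ways. Uniformly parabolic equations with sufficiently regular
coefficients have backward uniqueness \cite{BT,LM}, even outside a ball and
without boundary conditions \cite{ESS}. Conservation laws do not. A shock erases
the part of the datum that runs into it, and the data leading to a given profile
typically form an infinite-dimensional set. Such sets are described by Colombo
and Perrollaz \cite{CoP} and, for Hamilton-Jacobi equations, by Esteve and
Zuazua \cite{EZ}. The parabolic arguments need coercivity and regularity that
entropy solutions lack, and we know of no earlier backward uniqueness theorem
for fractional conservation laws with shocks.

Our purpose is to prove that for irrational $\alpha$ no information about a
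localized datum is lost in \eqref{eq}, because the long jumps record it at
spatial infinity. We show that $u(T,x)$ has an expansion in the powers
$|x|^{-d-j\alpha-k}$, $j\ge1$, $k\ge0$. Up to terms with smaller $k$, the
coefficient with index $(j,k)$ encodes the spatial moments of order $k$ of the
solution, averaged in time against $(T-t)^{j-1}$. If $\alpha$ is irrational, the
exponent determines the pair $(j,k)$, and all these averages can be read off.

Several related ideas are known. The leading far field terms for convection with
fractional diffusion of order $\alpha>1$ were found by Brandolese and Karch
\cite{BrK}. For dispersive equations, the tails created by a non-smooth symbol
are used to prove unique continuation from a few times, see
I\'orio \cite{Io}, Ria\~no \cite{Ri}, and the survey \cite{LP}. Irrationality of
the order is used in inverse problems for linear time-fractional equations
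\cite{AY,Ja}, and different fractional powers of the Laplacian are separated in
\cite{FL}. Unique continuation at infinity for linear fractional equations is
studied in \cite{BG,RW}. Our Lemma \ref{lem:carleman} is a version at infinity of
an $L^2$ estimate of Jerison and Kenig \cite{JK}. The new points are an expansion
to all orders that uses only the $L^1$ theory of entropy solutions, its inversion,
and a way to combine a Carleman estimate with that theory.

Section \ref{sec:main} contains the definition of solutions and the main results.
The remaining sections give the proofs: Sections \ref{sec:exp} (expansion at
infinity), \ref{sec:back} (backward uniqueness), \ref{sec:uc} (unique
continuation), \ref{sec:id} (identification of the nonlinearities), and
\ref{sec:counter} (counterexamples).

\section{Notion of solution and main results}\label{sec:main}

Throughout, $\Omega$ is either $\R^d$ or an exterior domain $\{|x|>R\}$. Put
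$A(s)=\int_0^sa$ and $\Sigma^\chi_{ik}(s)=\int_0^s\chi\sigma_{ik}$ for $\chi\in C(\R)$.
To a convex $\eta\in C^2(\R)$ we associate $q$ and $r$ by $q'=\eta'f'$ and $r'=\eta'a$.

\begin{definition}\label{def}
Let $F\in L^1(Q_T)$. A function $u\in L^\infty(Q_T)\cap L^\infty(0,T;L^1(\R^d))$,
whose restriction to $\Omega$ lies in $C([0,T];L^1(\Omega))$, is an
\emph{entropy solution of \eqref{eq} in $\Omega$ with source $F$} if the following hold.
\begin{enumerate}
\item For each $k$, the distribution $D_k:=\sum_i\partial_{x_i}\Sigma^1_{ik}(u)$ is in
$L^2_{\rm loc}([0,T]\times\Omega)$, and
$\sum_i\partial_{x_i}\Sigma^\chi_{ik}(u)=\chi(u)D_k$ in $(0,T)\times\Omega$ for all $\chi\in C(\R)$.
\item For all $(\eta,q,r)$ as above and all $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$,
\begin{multline}\label{entropy}
	\iint_{Q_T}\bigl(\eta(u)(\pt\varphi+\Levy[\varphi])+q(u)\cdot\nabla\varphi
	+r(u):D^2\varphi+\eta'(u)F\varphi\bigr)\,dx\,dt\\
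	+\int\eta(u_0)\varphi(0,x)\,dx\ge\iint_{Q_T}(n^u+m^u)\varphi\,dx\,dt,
\end{multline}
where $u_0=u(0)\mathbf 1_\Omega$, $n^u=\eta''(u)\sum_kD_k^2$, and
$$
m^u=\int\bigl(\eta(u(t,x+z))-\eta(u)-\eta'(u)(u(t,x+z)-u)\bigr)\,\mu(dz).
$$
\end{enumerate}
If no source is mentioned, then $F=0$.
\end{definition}

For $\Omega=\R^d$ and $F=0$ this is the entropy formulation of \cite{KU}, and the
solutions constructed there are continuous in time with values in $L^1$. For an
exterior domain, the values of $u$ in the ball enter through $\Levy$, but they are
only required to be bounded and measurable. We always choose representatives that
are bounded in $L^1\cap L^\infty$ for every $t$.

Let $\jb{x}=(1+|x|^2)^{1/2}$ and $L^1_m=L^1(\R^d;\jb{x}^mdx)$. We consider pairs of
data such that
\begin{equation}\label{data}
	u_0\in\bigcap_{m}L^1_m,\qquad
	\int e^{\beta|x|}|u_0-v_0|\,dx<\infty\quad\text{for some }\beta>0 .
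\end{equation}
Any two bounded functions with compact support qualify. There is no restriction on
their size or regularity.

Our first result is backward uniqueness.

\begin{theorem}\label{th:back}
Assume \eqref{lip}--\eqref{tail} with $\alpha$ irrational. Let $u,v$ be entropy
solutions in $\R^d$ whose data satisfy \eqref{data}. If $u(T)=v(T)$, or more
generally if $u(T)-v(T)\in L^1_m$ for all $m$, then $u_0=v_0$ and $u=v$ a.e.\ in $Q_T$.
\end{theorem}

In particular, for irrational $\alpha$ the entropy semigroup of
$\pt u+\Div f(u)+(-\Delta)^{\alpha/2}u=0$ is injective on compactly supported data,
for every smooth flux and in every dimension.

For an isotropic tail it suffices to look in one direction, and the equation need
only hold near infinity.

\begin{theorem}\label{th:ext}
Assume \eqref{lip}--\eqref{tail} with $\alpha$ irrational and $\Theta$ constant.
Let $u,v$ be entropy solutions in $\Omega$ whose data satisfy \eqref{data}. Suppose
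that for some nonempty open cone $\cC$ with vertex at the origin,
\begin{equation}\label{cone}
	\int_{\cC\cap\Omega}|x|^m\,|u(T,x)-v(T,x)|\,dx<\infty\qquad\text{for all }m\in\mathbb N .
\end{equation}
Then $u=v$ a.e.\ in all of $(0,T)\times\R^d$.
\end{theorem}

Thus one snapshot of the far field determines the initial datum together with any
unknown time-dependent source or Dirichlet datum confined to a ball. It also
determines the nonlinearities, once they are known near the background state. This
is a converse to the continuous dependence theorem of \cite{KU}.

\begin{theorem}\label{th:id}
Let $\mu$ be as in Theorem \ref{th:ext}. Let $(f,\sigma)$ and $(\tilde f,\tilde\sigma)$
satisfy \eqref{lip} and \eqref{smooth} and coincide near $0$. Let $u,v$ be corresponding
entropy solutions in $\R^d$ with compactly supported data. If \eqref{cone} holds,
then $u=v$. If moreover $u_0$ is Lipschitz continuous and $a-\tilde a$ is a scalar
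function times the identity, then $f=\tilde f$ and $a=\tilde a$ on the range of $u_0$.
\end{theorem}

The last result shows the role of the hypotheses.

\begin{theorem}\label{th:counter}
{\rm(i)} Let $\alpha\in(0,2)$ be rational, $f=0$, $a=0$, and
$\Levy=-(-\Delta)^{\alpha/2}$. In every exterior domain there is a nonzero smooth
solution with $u(0)=u(T)=0$.

{\rm(ii)} Let $d=1$, $f(u)=u^2/2$, $a=0$, and $\mu(dz)=J(z)\,dz$ with an even function
$0\le J\in W^{1,1}(\R)$. For some $T>0$ there are entropy solutions $u,v$ in $\R$ with
$u_0\ne v_0$ and $u(T)=v(T)$. If $J$ has compact support, their data satisfy \eqref{data}.
\end{theorem}

By (i), Theorem \ref{th:ext} holds for exactly the irrational orders. Taking
$J(z)=|z|^{-1-\alpha}$ for $|z|\ge1$ in (ii) shows that \eqref{data} cannot be
dropped from Theorem \ref{th:back}. Taking $J$ with compact support shows that
\eqref{tail} cannot be dropped either. We do not decide whether
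Theorem \ref{th:back} remains true for rational $\alpha$, nor whether \eqref{data}
is needed when $\Levy$ is the fractional Laplacian itself.

\section{Proof of Theorem \ref{th:back} (expansion at infinity)}\label{sec:exp}

We use $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, and $p(D)$ is the Fourier
multiplier with symbol $p$. We may assume that \eqref{tail} and \eqref{data} hold
with the same $\beta\le1$.

\subsection{Splitting of the operator}
Write $\Levy=\Levy_0+\cB$, where $\Levy_0$ contains the jumps with $|z|\le1$ and
$$
\cB[u](x)=\int_{|z|>1}(u(x+z)-u(x))\,\mu(dz).
$$
Fix a smooth even function $K$ such that $K(z)-\Theta(z/|z|)|z|^{-d-\alpha}$ and all
its derivatives are $O(e^{-2|z|})$ for $|z|\ge1$. Then
$|\partial^\gamma K(x)|\le C_\gamma\jb{x}^{-d-\alpha-|\gamma|}$, and by \eqref{tail}
\begin{equation}\label{split}
	\cB[u]=K*u+\nu*u,\qquad \int e^{\beta|z|}\,|\nu|(dz)<\infty,
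\end{equation}
for a signed measure $\nu$. The function
$$
\psi(\xi)=\int(1-\cos\xi\cdot z)\,\Theta(z/|z|)|z|^{-d-\alpha}\,dz
$$
is homogeneous of degree $\alpha$, and it is smooth and positive for $\xi\neq0$.
The function $\hat K+\psi$ is smooth on $\R^d$. Consequently
\begin{equation}\label{symbol}
	\Levy=-\psi(D)+\ell(D),\qquad \ell\in C^\infty(\R^d),\qquad\ell(0)=0 .
\end{equation}
Fix an even real function $\theta\in C_c^\infty(\R^d)$ equal to $1$ near $0$. Since
$\hat K$ and its derivatives decay rapidly at infinity,
\begin{equation}\label{schwartz}
	\hat K+\theta\psi\ \text{ is a Schwartz function.}
\end{equation}

\subsection{Comparison of two solutions}
Apart from the weak formulation, the following form of the Kato inequality is the
only property of entropy solutions that we use. It requires only \eqref{lip} and \eqref{levy}.

\begin{lemma}\label{lem:kato}
Let $u,v$ be entropy solutions in $\Omega$ with sources $F,\tilde F$, and let $w=u-v$.
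Let $\phi\ge0$ be a smooth function supported in $\Omega$ and bounded together with
its first two derivatives. Then, for $t\in[0,T]$,
\begin{multline}\label{kato}
	\int w^+(t)\phi\,dx\le\int w_0^+\phi\,dx
	+C\int_0^t\!\!\int w^+\bigl(|\nabla\phi|+|D^2\phi|+|\Levy_0[\phi]|\bigr)\,dx\,ds\\
	+\int_0^t\!\!\int\mathbf 1_{w\ge0}\,(\cB[w]+F-\tilde F)^+\phi\,dx\,ds,
\end{multline}
where $C$ depends only on the Lipschitz constants of $f$ and $A$ on an interval
containing the values of $u$ and $v$.
\end{lemma}

\begin{proof}
The jumps with $|z|>1$ contribute exactly $\iint\eta'(u)\cB[u]\varphi$ to
$\iint(\eta(u)\Levy[\varphi]-m^u\varphi)$. Hence $u$ and $v$ are entropy solutions for
the operator $\Levy_0$, with the integrable sources $g=\cB[u]+F$ and
$\tilde g=\cB[v]+\tilde F$. This operator satisfies the assumptions of \cite{KU}. For
$\Omega=\R^d$ and zero sources, it is proved in \cite[(4.16)]{KU} that
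\begin{multline*}
	\iint_{Q_T}\Bigl(w^+(\pt\varphi+\Levy_0[\varphi])
	+\mathbf 1_{w>0}\bigl((f(u)-f(v))\cdot\nabla\varphi+(A(u)-A(v)):D^2\varphi\bigr)\Bigr)\\
	+\int w_0^+\varphi(0,x)\,dx\ge0
\end{multline*}
for test functions $\varphi\ge0$. The proof doubles the variables and multiplies
$\varphi(t,x)$ by mollifiers in $s-t$ and $y-x$. It uses the entropy inequalities and
the chain rule only on the support of this product. It handles the jumps by a
pointwise convexity inequality, valid for arbitrary functions. It therefore applies
unchanged when $\varphi$ is supported in $[0,T)\times\Omega$.

The sources add one term to the left-hand side. Its integrand is at most
$\mathbf 1_{u(t,x)\ge v(s,y)}(g(t,x)-\tilde g(s,y))^+$ times the doubled test function.
Majorize $\mathbf 1_{[0,\infty)}$ by a continuous function, let the mollifiers
concentrate, and then decrease the majorant. This bounds the upper limit of the
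new term by $\iint\mathbf 1_{w\ge0}(g-\tilde g)^+\varphi$. Finally, let $\varphi$
approximate $\mathbf 1_{[0,t]}\phi$, which is allowed since $w\in L^\infty(0,T;L^1)$.
\end{proof}

On $\{w\ge0\}$ we have $\cB[w]\le\int_{|z|>1}w^+(x+z)\,\mu(dz)$. Taking $\phi=1$ and
using Gronwall's lemma, we obtain the comparison principle:
\begin{equation}\label{comparison}
	\text{if $\Omega=\R^d$, $u_0\le v_0$, and $F\le\tilde F$, then $u\le v$.}
\end{equation}
From now on $\rho(x)=e^{-\beta\jb{x}}$.

\begin{lemma}\label{lem:point}
Let $u,v$ be entropy solutions in $\Omega$ with sources $0$ and $F$. Put $w=u-v$ and
$Z(t)=\rho*|w(t)|$. There is a constant $C$ such that, pointwise in $x$ and $t$,
\begin{equation}\label{point}
	Z(t)\le C\Bigl(\rho+\rho*|w_0|+\int_0^t\rho*|K*w(s)-F(s)|\,ds\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, supported in $\Omega$, and equal to $1$ outside a ball.
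Fix $x$ and take $\phi(y)=\chi(y)\rho(x-y)$. Then
$|\nabla\phi|+|D^2\phi|+|\Levy_0[\phi]|\le C\rho(x-y)$, and
$\int|w|(1-\chi)\rho(x-y)\,dy\le C\rho(x)$. By \eqref{split},
$\rho*|\nu*w|\le CZ$. Adding \eqref{kato} for $(u,v)$ and for $(v,u)$ gives
\eqref{point} with an extra term $C\int_0^tZ(s)\,ds$. Gronwall's lemma removes this term.
\end{proof}

\subsection{Homogeneous terms}
Let $\alpha$ be irrational. For integers $j\ge1$, $k\ge0$, let $\cH_{jk}$ be the space
of functions that are smooth on $\R^d\setminus\{0\}$ and homogeneous of degree
$j\alpha+k$. We call this number the \emph{order} of the index $(j,k)$. Let $\cH_{0k}$
be the space of homogeneous polynomials of degree $k$. In both cases we impose
$h(-\xi)=\overline{h(\xi)}$, so that inverse Fourier transforms are real. Different
indices have different orders, and finitely many orders lie below any given bound.

For $h\in\cH_{jk}$ with $j\ge1$, let $[h]$ be the inverse Fourier transform of
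$\theta h$. Let $h^*$ be the restriction to $\R^d\setminus\{0\}$ of the inverse Fourier
transform of $h$. Since $j\alpha+k$ is not an integer, the following standard facts hold,
see \cite[Theorems 3.2.3, 7.1.16, 7.1.18]{Ho}.
\begin{itemize}
\item The map $h\mapsto h^*$ is a bijection from $\cH_{jk}$ onto the real smooth
functions on $\R^d\setminus\{0\}$ that are homogeneous of degree $-d-j\alpha-k$.
\item The function $[h]$ is smooth, and $[h]-h^*$ decays rapidly at infinity together
with all its derivatives.
\item If $j\alpha+k>m$, then $[h]\in L^1_m$ and the moments of $[h]$ of order at most
$m$ vanish.
\end{itemize}

Consider a finite sum $U=\sum_{j\ge1,\,k\ge0}[h_{jk}]$. We claim that for every $m$,
\begin{equation}\label{formal}
	-\Div f(U)+\Div(a(U)\nabla U)+\ell(D)U
	-\sum_{j\ge1,\ j\alpha+k\le m}[\cN_{jk}]\in L^1_m .
\end{equation}
Here $\cN_{jk}\in\cH_{jk}$ is a polynomial expression, determined by $f$, $a$, and $\mu$, in
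\begin{equation}\label{triangular}
	h_{j'k'}\quad\text{with}\quad 1\le j'\le j,\quad k'<k .
\end{equation}
The norm in \eqref{formal} stays bounded when the $h_{jk}$ range over bounded subsets
of finite-dimensional spaces.

To see this for $\ell(D)U$, expand $\ell$ at $\xi=0$. Since $\ell(0)=0$, each term raises
$k$ by at least one. The remainder, multiplied by $\theta h_{jk}$, has compact support
and as many derivatives as we wish. The other two terms equal
$$
-f'(U)\cdot\nabla U+a(U):D^2U+a'(U)\nabla U\cdot\nabla U ,
$$
which is a bounded function. For large $|x|$ we may replace $U$ by $\sum h_{jk}^*$ and,
by \eqref{smooth}, expand $f'$, $a$, and $a'$ at $0$ to any order. A derivative changes
the index $(j,k)$ into $(j,k+1)$. The product of terms with indices $(j,k)$ and $(j',k')$
has index $(j+j',k+k'+d)$. Every resulting term contains a derivative, which gives
\eqref{triangular}. The bijection $h\mapsto h^*$ then gives \eqref{formal}.

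\subsection{The expansion}
Let $X_m=L^\infty(0,T;L^1_m)$.

\begin{proposition}\label{prop:exp}
Assume \eqref{lip}--\eqref{tail} with $\alpha$ irrational. Let $u$ be an entropy solution
in $\Omega$ with $u_0\in\bigcap_mL^1_m$. Then there are bounded measurable maps
$t\mapsto h_{jk}(t)\in\cH_{jk}$, $j,k\ge0$, each with values in a finite-dimensional
space, with the following properties. For $j\ge1$ they are Lipschitz continuous and
\begin{equation}\label{ode}
	\pt h_{jk}=-\psi\,h_{j-1,k}+\cN_{jk},\qquad h_{jk}(0)=0 .
\end{equation}
For every integer $m\ge0$,
\begin{equation}\label{rem}
	u-U_m\in X_m,\qquad\text{where}\quad U_m:=\sum_{j\ge1,\ j\alpha+k\le m}[h_{jk}],
\end{equation}
and for a.e.\ $t$ the Taylor polynomial of degree $m$ at $\xi=0$ of the Fourier transform
of $(u-U_m)(t)$ is $\sum_{k\le m}h_{0k}(t)$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, starting with $U_0=0$ and $h_{00}(t)=\int u(t)\,dx$.
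Suppose that the $h_{jk}$ of order at most $m$ have been constructed. Define those with
$j\ge1$ and $m<j\alpha+k\le m+1$ by \eqref{ode}, in increasing order. This is possible
by \eqref{triangular}, and because $\alpha+k\le m+1$ implies $k\le m$.

Put $U=U_{m+1}$ and $w=u-U$. The new terms lie in $X_m$, and their moments of order
at most $m$ vanish. Hence $w\in X_m$, and the Taylor polynomial of degree $m$ of
$\hat w$ is $P=\sum_{k\le m}h_{0k}$. We must show that $w\in X_{m+1}$.

The function $U$ is Lipschitz in $t$ and smooth in $x$, and $U(0)=0$. It is therefore an
entropy solution with source
$$
F=\pt U+\Div f(U)-\Div(a(U)\nabla U)-\Levy[U].
$$
Let $\equiv$ denote equality modulo $X_{m+1}$. We have $\psi(D)[h]=[\psi h]$. Thus
\eqref{symbol}, \eqref{formal}, and \eqref{ode} give
$$
F\equiv\sum_{\substack{j\ge1\\ j\alpha+k\le m+1}}[\pt h_{jk}-\cN_{jk}]
+\sum_{\substack{j\ge2\\ j\alpha+k\le m+1}}[\psi h_{j-1,k}]
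=-\sum_{\alpha+k\le m+1}[\psi h_{0k}].
$$
The last expression is equivalent to $-\sum_{k\le m}[\psi h_{0k}]$, and hence to $P(D)K$ by
\eqref{schwartz}. Writing the coefficients of $P$ as moments of $w$, we obtain
\begin{equation}\label{multipole}
	(K*w-F)(t,x)\equiv\int\bigl(K(x-y)-T_m(x,y)\bigr)w(t,y)\,dy,
\end{equation}
where $T_m(x,y)=\sum_{|\gamma|\le m}(-y)^\gamma\partial^\gamma K(x)/\gamma!$.

For $N\ge1$ let $\omega_N(x)=\jb{x}^m\min(\jb{x},N)$. We claim that
\begin{equation}\label{kernel}
	\int\omega_N(x)\,|K(x-y)-T_m(x,y)|\,dx\le C\omega_N(y),
\end{equation}
with $C$ independent of $N$. If $|x|\ge2\jb{y}$, then
$\omega_N(x)\le(\jb{x}/\jb{y})^{m+1}\omega_N(y)$, and by Taylor's formula
$$
|K(x-y)-T_m(x,y)|\le C(\jb{y}/\jb{x})^{m+1}\jb{x}^{-d-\alpha}.
$$
If $|x|<2\jb{y}$, then $\omega_N(x)\le C(\jb{x}/\jb{y})^m\omega_N(y)\le C\omega_N(y)$ and
$$
|T_m(x,y)|\le C(\jb{y}/\jb{x})^m\jb{x}^{-d-\alpha}.
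$$
In both cases the integrand is at most
$C\omega_N(y)(|K(x-y)|+\jb{x}^{-d-\alpha})$, which proves \eqref{kernel}.

Since $\omega_N(x+z)\le C\jb{z}^{m+1}\omega_N(x)$, the functions $\rho*\omega_N$ and
$\omega_N$ are comparable, uniformly in $N$. Integrate \eqref{point} against $\omega_N$
and use \eqref{multipole} and \eqref{kernel}. The result is
$$
\int\omega_N|w(t)|\,dx\le C+C\int_0^t\!\!\int\omega_N|w(s)|\,dx\,ds,
$$
with $C$ independent of $N$. The left-hand side is essentially bounded in $t$, because
$w\in X_m$. Gronwall's lemma and the limit $N\to\infty$ yield $w\in X_{m+1}$. We complete
the induction by defining $h_{0,m+1}$ as the Taylor term of degree $m+1$ of $\hat w$.
\end{proof}

\section{Proof of Theorem \ref{th:back} (backward uniqueness)}\label{sec:back}

We now invert the expansion. The next proposition serves for both
Theorem \ref{th:back} and Theorem \ref{th:ext}.

\begin{proposition}\label{prop:flat}
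Assume \eqref{lip}--\eqref{tail} with $\alpha$ irrational. Let $u,v$ be entropy solutions
in $\Omega$ with $u_0,v_0\in\bigcap_mL^1_m$. Suppose that \eqref{cone} holds, and that
either $\cC=\R^d\setminus\{0\}$ or $\Theta$ is constant. Then $w=u-v$ belongs to $X_m$
for all $m$, and for a.e.\ $t$ all moments of $w(t)$ vanish.
\end{proposition}

\begin{proof}
Let $H_{jk}$ be the difference of the coefficients of $u$ and $v$ given by
Proposition \ref{prop:exp}. By continuity in time and Fatou's lemma, the bound
\eqref{rem} holds on $\Omega$ at $t=T$. Together with \eqref{cone}, this shows that
$\sum_{j\ge1,\,j\alpha+k\le m}H_{jk}(T)^*$ is integrable against $|x|^m$ on
$\cC\cap\{|x|>1\}$. It follows that
\begin{equation}\label{vanish}
	H_{jk}(T)^*=0\quad\text{in }\cC,\qquad j\ge1,\ k\ge0 .
\end{equation}
Indeed, otherwise let $s$ be the least order for which \eqref{vanish} fails, and take
$m>s$. Only one index has order $s$. On a smaller cone the sum would then be at least
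$c|x|^{-d-s}$ in absolute value for large $|x|$, and it would not be integrable against $|x|^m$.

We prove by induction on $k$ that $H_{jk}(t)=0$ for all $j\ge0$ and a.e.\ $t$. Suppose this
holds for all smaller values of $k$. By \eqref{triangular}, the terms $\cN_{jk}$ are the same
for $u$ and $v$. Hence $\pt H_{jk}=-\psi H_{j-1,k}$ for $j\ge1$, that is,
\begin{equation}\label{moments}
	H_{jk}(t)=(-\psi)^jp_j(t),\qquad
	p_j(t)=\int_0^t\frac{(t-s)^{j-1}}{(j-1)!}H_{0k}(s)\,ds\in\cH_{0k}.
\end{equation}
If $\Theta$ is constant, then $\psi$ is a multiple of $|\xi|^\alpha$, so $H_{jk}(T)^*$ is a
multiple of $p_j(T)(D)|x|^{-d-j\alpha}$. This function is real analytic away from the origin
and is either even or odd. By \eqref{vanish} it vanishes identically, also when $d=1$.

In both cases, therefore, $H_{jk}(T)=0$. Since $\psi(\xi)>0$ for $\xi\ne0$, we get $p_j(T)=0$ for all
$j\ge1$. Thus the coefficients of $H_{0k}$ are orthogonal to all polynomials on $(0,T)$, and
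$H_{0k}=0$ a.e. Now \eqref{moments} gives $H_{jk}=0$ for all $j$.

Consequently $u$ and $v$ have the same functions $U_m$ and the same Taylor polynomials
in Proposition \ref{prop:exp}, which is the assertion.
\end{proof}

Let $u,v$ be as in Theorem \ref{th:back}. The difference $w$ is continuous in time with
values in $L^1(\R^d)$ and bounded in every $L^1_m$, so its moments are continuous on
$[0,T]$. By Proposition \ref{prop:flat}, all moments of $w_0$ vanish. By \eqref{data},
$\hat w_0$ is real analytic. Hence $w_0=0$, and $u=v$ follows from \eqref{comparison}.
Theorem \ref{th:back} is proved.

\section{Proof of Theorem \ref{th:ext} (unique continuation)}\label{sec:uc}

In an exterior domain the initial datum does not determine the solution, so the last
argument is not available. We show instead that a difference $w$ with vanishing moments
keeps its exponential decay at positive times. For such $w$ the operator $w\mapsto K*w$
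behaves like one of finite range. Irrationality is not used again.

Let $G_s$ be the heat kernel, $\hat G_s=e^{-s|\xi|^2}$. The integral
$\int_0^\infty G_s(x)s^{-1-\alpha/2}ds$ is a positive multiple of $|x|^{-d-\alpha}$. Since
$\Theta$ is constant, we may choose
$$
K=c_1\int_1^\infty G_s\,s^{-1-\alpha/2}\,ds
$$
in Section \ref{sec:exp}, with a suitable $c_1>0$. Then, with $\Lambda=(-\Delta)^{1/2}$ and
some $\kappa>0$,
\begin{equation}\label{Kformula}
	K*h=-\kappa\Lambda^\alpha h+\frac{2c_1}\alpha h
	-c_1\int_0^1s^{-1-\alpha/2}\int_0^sG_r*\Delta h\,dr\,ds
\end{equation}
for Schwartz functions $h$. Moreover, $\hat K$ extends holomorphically to the set of
$\zeta\in\mathbb C^d$ with $\re(\zeta\cdot\zeta)>0$, where
\begin{equation}\label{Kholo}
	|\hat K(\zeta)|\le Ce^{-\re(\zeta\cdot\zeta)} .
\end{equation}

Call $n$ \emph{admissible} if $n\ge d+1$ and $n+\frac d2\in\mathbb Z+\frac12$. No constant
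in this section depends on $n$. Let $\mathcal S_0$ be the space of Schwartz functions all of
whose moments vanish. It is preserved by $\Lambda^z$ for every $z\in\mathbb C$.

\begin{lemma}\label{lem:carleman}
For admissible $n$ and $h\in\mathcal S_0$,
$$
\norm{|x|^n\Lambda^\alpha h}_2\le C\bigl(\norm{|x|^nh}_2+\norm{|x|^n\Delta h}_2\bigr).
$$
\end{lemma}

\begin{proof}
As in \cite{JK}, we estimate imaginary powers and interpolate. Let $Y$ run through an
orthonormal basis of real spherical harmonics, and let $l$ be the degree of $Y$. Set
$$
M_Yh(z)=\int h(x)|x|^{z-d}Y\Bigl(\frac x{|x|}\Bigr)dx,\qquad
N_Yh(z)=\int\hat h(\xi)|\xi|^{-z}Y\Bigl(\frac\xi{|\xi|}\Bigr)d\xi .
$$
The first function is holomorphic for $\re z>0$. The second is entire, because $\hat h$
vanishes to infinite order at $0$. The formula for the Fourier transform of
$|x|^{z-d}Y(x/|x|)$, see \cite[Chapter IV, \S4]{SW}, gives
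$$
M_Yh(z)=c_l\,\gamma_l(z)N_Yh(z),\qquad
\gamma_l(z)=2^z\,\frac{\Gamma(\frac{l+z}2)}{\Gamma(\frac{l+d-z}2)},
$$
for $0<\re z<d$, where $c_l\neq0$ does not depend on $z$. By analytic continuation this holds
for all $\re z>0$. For real $\tau$ we have $N_Y(\Lambda^{i\tau}h)(z)=N_Yh(z-i\tau)$. Therefore
$$
M_Y(\Lambda^{i\tau}h)(z)=\frac{\gamma_l(z)}{\gamma_l(z-i\tau)}\,M_Yh(z-i\tau),
\qquad \re z=n+\frac d2 .
$$
On this line the arguments of both Gamma functions have real part in
$\frac14+\frac12\mathbb Z$. For $s\in\frac14+\frac12\mathbb Z$ and real $y$,
$$
\bigl|\partial_y\log|\Gamma(s+iy)|\bigr|=\sum_{k\ge0}\frac{|y|}{(s+k)^2+y^2}\le4+\pi<8 .
$$
Here the two terms with $s+k$ nearest to $0$ are at most $2$ each, and the others are
bounded by an integral. Thus $|\gamma_l(z)/\gamma_l(z-i\tau)|\le e^{8|\tau|}$ on the line.
Plancherel's theorem for the Mellin transform reads
$$
\norm{|x|^nh}_2^2=\frac1{2\pi}\sum_Y\int_\R\bigl|M_Yh(n+\tfrac d2+iy)\bigr|^2dy .
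$$
It follows that $\norm{|x|^n\Lambda^{i\tau}h}_2\le e^{8|\tau|}\norm{|x|^nh}_2$. The same
bound holds with $\Delta h$ in place of $h$.

For $g\in C_c^\infty$ with $\norm g_2=1$, the function $e^{z^2}\int|x|^n(\Lambda^zh)g\,dx$
is bounded and holomorphic on the strip $0\le\re z\le2$. On the boundary it is at most
$e^{20}(\norm{|x|^nh}_2+\norm{|x|^n\Delta h}_2)$. The maximum principle at $z=\alpha$
proves the lemma.
\end{proof}

Put $\delta=\beta/40$ and
$$
W_n(x)=\max\Bigl(1,\frac{\delta|x|}n\Bigr)^n,\qquad
V_n(x)=\Bigl(1+\frac{\delta|x|}n\Bigr)^n .
$$
Then $W_n\le V_n\le e^{\delta|x|}$ and $W_n(x+y)\le W_n(x)V_n(y)$. Young's inequality gives
\begin{equation}\label{young}
	\norm{W_n(g*h)}_2\le\norm{V_ng}_1\norm{W_nh}_2 .
\end{equation}
We have $W_n\le1+(\delta|x|/n)^n\le2W_n$. Hence Lemma \ref{lem:carleman}, together with its
trivial unweighted version, holds with the weight $W_n$. Combining this with
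\eqref{Kformula} and \eqref{young}, we obtain
\begin{equation}\label{Ksmooth}
	\norm{W_n(K*h)}_2\le C\bigl(\norm{W_nh}_2+\norm{W_n\Delta h}_2\bigr),\qquad h\in\mathcal S_0 .
\end{equation}

Entropy solutions provide no control of $\Delta w$. They only control the local $L^1$
norms $\rho*|w|$. The next lemma closes this gap at the price of one factor $n$.

\begin{lemma}\label{lem:rough}
Let $w\in\bigcap_mL^1_m$ have vanishing moments of all orders, and let $Z=\rho*|w|$. Then
$\norm{W_n(K*w)}_2\le Cn\norm{W_nZ}_2$ for all admissible $n$.
\end{lemma}

\begin{proof}
Let $b(\zeta)=(1+\varepsilon\,\zeta\cdot\zeta)^{-d-2}$. On the tube $|\im\zeta|\le1$, with
$\xi=\re\zeta$,
$$
\re(1+\varepsilon\,\zeta\cdot\zeta)\ge1-\varepsilon+\varepsilon|\xi|^2,\qquad
|\im(1+\varepsilon\,\zeta\cdot\zeta)|\le\sqrt\varepsilon\,(1+\varepsilon|\xi|^2).
$$
Fix $\varepsilon=\varepsilon(d)$ so small that $|b|\le\frac32$ and $|\arg b|\le\frac12$ on
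the tube, and $|1-b|\le|\zeta|^2$ for $|\zeta|\le1$. Then, on the tube,
\begin{equation}\label{bprop}
	|1-b(\zeta)|\le\min(1,|\zeta|^2),\qquad|b(\zeta)|\le C\jb{\xi}^{-2d-4}.
\end{equation}
With $N=\lceil n\rceil$, define $\Phi_n$ and $K_n$ by
$$
\hat\Phi_n=1-(1-b)^N,\qquad\hat K_n=(1-b)^N\hat K .
$$
Thus $K*w=K*\Phi_n*w+K_n*w$.

By \eqref{bprop}, $|\hat\Phi_n|\le N|b|$ on the tube. Shifting the contour in the inversion
formula gives $|\Phi_n|+|\Delta\Phi_n|\le Cne^{-|x|}\le Cn\rho$. So $h=\Phi_n*w$ satisfies
$|h|+|\Delta h|\le CnZ$. For $0<s\le1$ the function $G_s*h$ belongs to $\mathcal S_0$. Apply
\eqref{Ksmooth} to it, use \eqref{young}, and let $s\to0$. This yields
\begin{equation}\label{low}
	\norm{W_n(K*\Phi_n*w)}_2\le Cn\norm{W_nZ}_2 .
\end{equation}

We turn to $K_n$. Let $\xi\in\R^d\setminus\{0\}$, let $e$ be a real unit vector, and put
$r=\frac14\min(1,|\xi|)$. For complex $\lambda$ with $|\lambda|\le r$, the point
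$\zeta=\xi+\lambda e$ lies in the tube and satisfies $\re(\zeta\cdot\zeta)\ge|\xi|^2/2$.
By \eqref{bprop}, $|1-b(\zeta)|\le\min(1,5r)^2$. Hence \eqref{Kholo} and Cauchy's estimates give
$$
|\partial_e^k\hat K_n(\xi)|\le C\,k!\,r^{-k}\min(1,5r)^{2N}e^{-|\xi|^2/2}
\le C\,5^kk!\,e^{-|\xi|^2/2},\qquad0\le k\le2N .
$$
The function $\hat K_n$ is of class $C^{2N}$ also at the origin, since $\hat K+\psi$ is
smooth and $(1-b)^N$ vanishes there to order $2N$. It follows that
$|y|^k|K_n(y)|\le C5^kk!$ for $0\le k\le2N$. As $N\le2n$ and $20\delta\le\frac12$,
$$
V_n(y)^2|K_n(y)|\le\sum_{k=0}^{2N}\frac{(4\delta|y|)^k}{k!}|K_n(y)|
\le C\sum_{k\ge0}(20\delta)^k\le C .
$$
The function $V_n$ varies by a bounded factor on unit balls, so
$V_n^{-2}\le C\rho*V_n^{-2}$. Therefore $|K_n*w|\le CV_n^{-2}*Z$, and \eqref{young} gives
$$
\norm{W_n(K_n*w)}_2\le C\norm{V_n^{-1}}_1\norm{W_nZ}_2\le C\norm{W_nZ}_2,
$$
because $V_n\ge V_{d+1}$. Together with \eqref{low}, this proves the lemma.
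\end{proof}

Now let $u,v$ be as in Theorem \ref{th:ext}, and put $w=u-v$ and $Z=\rho*|w|$. By
Proposition \ref{prop:flat}, Lemma \ref{lem:rough} applies to $w(t)$ for a.e.\ $t$. Set
$y_n(t)=\norm{W_nZ(t)}_2$. By \eqref{young}, $y_n(t)\le\norm{V_nw(t)}_1\norm{W_n\rho}_2$. So
$y_n$ is essentially bounded for each fixed $n$, since $w\in X_m$ for all $m$. In the same
way, \eqref{data} shows that $\norm{W_n(\rho+\rho*|w_0|)}_2\le C$, uniformly in $n$.

We take the weighted norm of \eqref{point} with $F=0$, and use \eqref{young} and
Lemma \ref{lem:rough}:
$$
y_n(t)\le C+Cn\int_0^ty_n(s)\,ds .
$$
Hence $y_n(t)\le Ce^{CnT}$. In other words, for some constant $C_1$ and all admissible $n$,
$$
\norm{|x|^nZ(t)}_2\le C(C_1n)^n,\qquad\text{and thus}\qquad
\norm{Z(t)}_{L^2(|x|\ge eC_1n)}\le Ce^{-n}.
$$
Consecutive admissible numbers differ by $1$. Therefore $e^{c|x|}Z(t)$ is integrable for some
$c>0$, and so is $e^{c|x|}w(t)$. For a.e.\ $t$, the function $\hat w(t)$ is then real analytic,
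and all its derivatives vanish at the origin. We conclude that $w=0$ a.e.\ in $Q_T$, which
proves Theorem \ref{th:ext}.

\section{Proof of Theorem \ref{th:id} (identification of the nonlinearities)}\label{sec:id}

We first show that $u$ and $v$ are small outside a ball. Since $u$ is bounded, we may take
$f$ and $\sigma$ to be constant for large positive and for large negative arguments. Let
$$
\bar u(t,x)=C_0e^{\lambda t}\jb{x}^{-d-\alpha},
$$
with $C_0$ so large that $|u_0|\le\bar u(0)$. We have $|\nabla\bar u|+|D^2\bar u|\le C\bar u$
and $|a'(s)s|\le C$. By \eqref{split}, also $|\Levy[\bar u]|\le C\bar u$. Hence, for either sign,
$$
|\Div f(\pm\bar u)|+|\Div(a(\pm\bar u)\nabla\bar u)|+|\Levy[\bar u]|\le C\bar u,
$$
with $C$ independent of $\lambda$. For $\lambda\ge C$, the function $\bar u$ is an entropy
solution with a nonnegative source, and $-\bar u$ is one with a nonpositive source.
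By \eqref{comparison}, $|u|\le\bar u$. A bound of the same form holds for $v$.

Outside a large ball, $u$ and $v$ therefore take values in an interval around $0$ on which the
two sets of nonlinearities coincide. They are entropy solutions of the same equation in that
exterior domain, and Theorem \ref{th:ext} gives $u=v$ in $Q_T$.

Suppose now that $u_0$ is Lipschitz continuous. Put $g=f-\tilde f$, and write
$A-\tilde A=B\,\mathrm{Id}$ with a scalar function $B$. Subtracting the weak formulations and
letting $t\to0$, we find
$$
\Div g(u_0)=\Delta B(u_0).
$$
Both $g(u_0)$ and $B(u_0)$ are Lipschitz functions with compact support. Testing with $B(u_0)$ gives
$$
\int|\nabla B(u_0)|^2dx=\int g(u_0)B'(u_0)\cdot\nabla u_0\,dx=0,
$$
since the last integrand is a divergence. So $B=0$, and hence $a=\tilde a$, on the range of $u_0$.

It follows that $g'(u_0)\cdot\nabla u_0=0$ a.e. Fix $i$ and define
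$$
\Psi(s)=\int_0^s\sgn(r)\sgn(g_i'(r))\,g'(r)\,dr .
$$
Then $\Div\Psi(u_0)=0$, and testing with $x_i$ gives $\int\Psi_i(u_0)\,dx=0$. But
$\Psi_i(s)=\bigl|\int_0^s|g_i'(r)|\,dr\bigr|$. Thus $g_i'=0$ a.e.\ on the range of $u_0$. As $g(0)=0$,
we obtain $f=\tilde f$ there.

\section{Proof of Theorem \ref{th:counter} (counterexamples)}\label{sec:counter}

(i) Write $\alpha=p/q$ with positive integers $p,q$. Take a nonzero
$\phi\in C_c^\infty((0,T)\times\{|x|<R\})$ and set
$$
u=\sum_{i=0}^{2q-1}\pt^{\,2q-1-i}(-\Lambda^\alpha)^i\phi .
$$
This function is smooth, it is $O(\jb{x}^{-d-\alpha})$ with all its derivatives, and it vanishes
for $t$ near $0$ and near $T$. The sum telescopes when the operator is applied:
$$
(\pt+\Lambda^\alpha)u=\bigl(\pt^{2q}-(-\Delta)^p\bigr)\phi .
$$
The right-hand side vanishes for $|x|\ge R$, so $u$ is a solution in $\{|x|>R\}$. It does not
vanish identically, because a nonzero differential operator with constant coefficients is
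injective on test functions. Hence $u\ne0$.

(ii) Let $\lambda=\int J$, so that $\Levy[u]=J*u-\lambda u$. For a function $y$ on $\R$ put
$y^\flat(x)=\sgn(x)\,y(|x|)$. Consider the auxiliary problem
\begin{equation}\label{aux}
	\partial_sy+y\,\partial_xy=\lambda y-J*y^\flat,\qquad y(0)=y_0,
\end{equation}
where $y_0$ is Lipschitz with compact support and $y_0(0)=1$. The map $y\mapsto J*y^\flat$ is
bounded from $L^\infty$ to $W^{1,\infty}$. Picard iteration along characteristics therefore
gives a Lipschitz solution on a short interval $[0,T]$, with $y(s,0)>0$. The same map is
bounded on $L^1$, and on $L^1(e^{|x|}dx)$ if $J$ has compact support. The integral equation
along characteristics shows that $y(s)$ stays bounded in the corresponding space.

Define $u(t,x)=-y^\flat(T-t,x)$. By \eqref{aux} and symmetry, $u$ is a Lipschitz solution of
$\pt u+u\,\partial_xu=\Levy[u]$ on each side of $x=0$. At $x=0$ it jumps from $y(T-t,0)$ down
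to $-y(T-t,0)$, which is an admissible stationary shock. So $u$ is a Kru\v{z}kov solution with
right-hand side $\Levy[u]$. Since $\mu$ is finite, this is equivalent to \eqref{entropy}. The
final state $u(T)=-y_0^\flat$ depends only on the restriction of $y_0$ to $x>0$.

Choose two data $y_0$ and $\tilde y_0$ that agree on $[0,\infty)$ and differ at every point of
$(-1,0)$. Let $u$ and $v$ be the resulting solutions on a common time interval. Then $u(T)=v(T)$.
Suppose that $u=v$ in $Q_T$. Then $y=\tilde y$ for $x\ge0$, and
$g:=J*y^\flat=J*\tilde y^\flat$ everywhere. For small $s>0$, the backward characteristics of $y$
and $\tilde y$ through $(s,0)$ both solve
$$
\dot X=Y,\qquad\dot Y=\lambda Y-g(\cdot,X)
$$
with the same terminal values. They reach the same point $X(0)\in(-1,0)$, and
$y_0(X(0))=Y(0)=\tilde y_0(X(0))$, a contradiction. Hence $u\ne v$, and $u_0\ne v_0$
by \eqref{comparison}. This completes the proof of Theorem \ref{th:counter}.

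\begin{thebibliography}{99}

\bibitem{Al} N.~Alibaud.
Entropy formulation for fractal conservation laws.
{\em J. Evol. Equ.}, 7:145--175, 2007.

\bibitem{ACJ} N.~Alibaud, S.~Cifani, and E.~R. Jakobsen.
Continuous dependence estimates for nonlinear fractional convection-diffusion equations.
{\em SIAM J. Math. Anal.}, 44:603--632, 2012.

\bibitem{ADV} N.~Alibaud, J.~Droniou, and J.~Vovelle.
Occurrence and non-appearance of shocks in fractal Burgers equations.
{\em J. Hyperbolic Differ. Equ.}, 4:479--499, 2007.

\bibitem{AY} R.~Ashurov and M.~Yamamoto.
Uniqueness in determining the temporal source factor and the fractional order with an unknown initial value.
arXiv:2609.30794, 2026.

\bibitem{BG} A.~Banerjee and A.~Ghosh.
Decay at infinity for solutions to some fractional parabolic equations.
arXiv:2307.10887, 2023.

\bibitem{BT} C.~Bardos and L.~Tartar.
Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines.
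{\em Arch. Ration. Mech. Anal.}, 50:10--25, 1973.

\bibitem{BK} M.~Bendahmane and K.~H. Karlsen.
Renormalized entropy solutions for quasi-linear anisotropic degenerate parabolic equations.
{\em SIAM J. Math. Anal.}, 36:405--422, 2004.

\bibitem{BrK} L.~Brandolese and G.~Karch.
Far field asymptotics of solutions to convection equation with anomalous diffusion.
{\em J. Evol. Equ.}, 8:307--326, 2008.

\bibitem{Ca} J.~Carrillo.
Entropy solutions for nonlinear degenerate problems.
{\em Arch. Ration. Mech. Anal.}, 147:269--361, 1999.

\bibitem{CP} G.-Q. Chen and B.~Perthame.
Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:645--668, 2003.

\bibitem{CJ} S.~Cifani and E.~R. Jakobsen.
Entropy solution theory for fractional degenerate convection-diffusion equations.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:413--441, 2011.

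\bibitem{CoP} R.~M. Colombo and V.~Perrollaz.
Initial data identification in conservation laws and Hamilton-Jacobi equations.
{\em J. Math. Pures Appl.}, 138:1--27, 2020.

\bibitem{ESS} L.~Escauriaza, G.~Seregin, and V.~\v{S}ver\'ak.
Backward uniqueness for parabolic equations.
{\em Arch. Ration. Mech. Anal.}, 169:147--157, 2003.

\bibitem{EZ} C.~Esteve and E.~Zuazua.
The inverse problem for Hamilton-Jacobi equations and semiconcave envelopes.
{\em SIAM J. Math. Anal.}, 52:5627--5657, 2020.

\bibitem{FL} A.~Feizmohammadi and Y.-H. Lin.
Entanglement principle for the fractional Laplacian with applications to inverse problems.
arXiv:2412.13118, 2024.

\bibitem{Ho} L.~H\"ormander.
{\em The analysis of linear partial differential operators I}.
Springer, Berlin, second edition, 1990.

\bibitem{Io} R.~J. I\'orio, Jr.
Unique continuation principles for the Benjamin-Ono equation.
{\em Differential Integral Equations}, 16:1281--1291, 2003.

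\bibitem{Ja} J.~Janno.
Uniqueness of simultaneous reconstruction of general space- and time-dependent sources and initial states in fractional diffusion equations and systems from single boundary measurements.
arXiv:2604.25266, 2026.

\bibitem{JK} D.~Jerison and C.~E. Kenig.
Unique continuation and absence of positive eigenvalues for Schr\"odinger operators. With an appendix by E.~M. Stein.
{\em Ann. of Math. (2)}, 121:463--494, 1985.

\bibitem{KU} K.~H. Karlsen and S.~Ulusoy.
Stability of entropy solutions for L\'evy mixed hyperbolic-parabolic equations.
{\em Electron. J. Differential Equations}, 2011, No.~116.
Equation numbers refer to the arXiv version of February 2009.

\bibitem{KNS} A.~Kiselev, F.~Nazarov, and R.~Shterenberg.
Blow up and regularity for fractal Burgers equation.
{\em Dyn. Partial Differ. Equ.}, 5:211--240, 2008.

\bibitem{Kr} S.~N. Kru\v{z}kov.
First order quasilinear equations with several independent variables.
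{\em Mat. Sb. (N.S.)}, 81 (123):228--255, 1970.

\bibitem{LP} F.~Linares and G.~Ponce.
On unique continuation for non-local dispersive models.
arXiv:2112.04443, 2021.

\bibitem{LM} J.-L. Lions and B.~Malgrange.
Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques.
{\em Math. Scand.}, 8:277--286, 1960.

\bibitem{Ri} O.~Ria\~no.
On persistence properties in weighted spaces for solutions of the fractional Korteweg-de Vries equation.
arXiv:2011.05687, 2020.

\bibitem{RW} A.~R\"uland and J.-N. Wang.
On the fractional Landis conjecture.
{\em J. Funct. Anal.}, 277:3236--3270, 2019.

\bibitem{SW} E.~M. Stein and G.~Weiss.
{\em Introduction to Fourier analysis on Euclidean spaces}.
Princeton University Press, Princeton, 1971.

\end{thebibliography}
\end{document}
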